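# Runge–Kutta methods of every order that unconditionally preserve the maximum bound and the original energy law of Allen–Cahn equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every order $p$ and dimension $d$ we construct a fixed implicit–explicit (IMEX) Runge–Kutta method, and a fixed exponential Runge–Kutta method, for stabilized finite-difference Allen–Cahn equations. For all time steps and mesh sizes, they satisfy the maximum bound principle and the comparison principle, and they dissipate the original energy. The error is $O(\tau^p+h^2)$ in the discrete $W^{1,\infty}$ norm on arbitrary time grids. No cut-off, rescaling, auxiliary variable or nonlinear solve is used. A parabolic Harnack inequality lets us bypass the Bolley–Crouzeix order barrier. We also show that the IMEX tableau must depend on the dimension.

## 1. Introduction

Consider
$$u_t=\varepsilon^2\Delta u+f(u) \tag{1.1}$$
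on a periodic cube $\Omega\subset\mathbb R^d$, where $f=-F'\in C^1[-\beta,\beta]$ and $f(\beta)\le 0\le f(-\beta)$. This covers the double-well and Flory–Huggins potentials.

On a uniform grid of size $h$, let $\Delta_h$ be the $(2d+1)$-point Laplacian, $\nabla_h$ the forward-difference gradient, and $I_h$ the restriction to the grid. Let $\langle v,w\rangle=h^d\sum vw$, with norm $\|\cdot\|$. Put
$$A=-\varepsilon^2\Delta_h,\qquad E(v)=\tfrac12\langle Av,v\rangle+\langle F(v),1\rangle,\qquad G(v)=Av-f(v).$$
Thus $E$ is the *original* discrete energy and $G$ is its gradient. A scheme satisfies the *maximum bound principle* (MBP) if it preserves $X_\beta=\{v:\|v\|_\infty\le\beta\}$.

### Previous results

Ju, Li and Qiao [1] constructed a linear second-order scheme that dissipates a modified energy. They proved the MBP and an $O(\tau^2+h^2)$ error bound in $H^1$ under a restriction $\tau\lesssim h^2/\varepsilon^2$. The table lists the strongest related results known to us.

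| Source | Order | MBP | Energy law |
|---|---|---|---|
| Ju–Li–Qiao [2]; Hu–Ji–Li [3] | 2 | all $\tau$ | modified |
| Du–Ju–Li–Qiao [4] with Fu–Yang [5] | 2 | all $\tau$ | original, all $\tau$ |
| Fu–Shen–Yang [6]; Fu–Tang–Yang [7] | 3 | – | original, all $\tau$ (Lipschitz $f$) |
| Quan–Zheng–Zhou [8] | any | all $\tau$ | – |
| Yang–Yuan–Zhou [9] | any | by cut-off | modified |
| Quan–Wang–Zheng–Zhou [10] | any | by nonlinear rescaling | original, small $\tau$ |
| Quan–Zheng–Zhou [11] | any | – | original, small $\tau$ (Lipschitz $f$) |

Dai, Lei and Zheng [12] report the MBP and a discrete energy law for BDF schemes of order at most four, using nonlinear iteration and a cut-off.

To our knowledge, no linear method of order above two was known to satisfy both the MBP and the original energy law unconditionally and without post-processing. Even for the energy law alone, the existence of a fourth-order exponential Runge–Kutta method was left open in [6], and is still described as a challenge in [11].

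### Results

We use the usual stabilized splitting $u'=-Lu+N(u)$, where
$$L=A+\kappa I,\qquad N(v)=\kappa v+f(v),\qquad \kappa>0,\quad \kappa\ge2\|f'\|_{C[-\beta,\beta]}.$$

**Theorem 1.** *Let $p\ge2$ and $d\ge1$. There exist a diagonally implicit IMEX Runge–Kutta method (implicit only in $L$) and an explicit exponential Runge–Kutta method, with tableaux depending only on $p$ and $d$, whose one-step maps $\Psi_\tau$ have the following properties for all $\tau,h,\varepsilon>0$ and $u,u'\in X_\beta$.*

**(a) Maximum bound.** *$\Psi_\tau u\in X_\beta$, and every stage at which $f$ is evaluated lies in $X_\beta$.*

**(b) Comparison.** *If $u\le u'$ pointwise, then $\Psi_\tau u\le\Psi_\tau u'$.*

**(c) Original energy law.**
$$E(\Psi_\tau u)+\frac{\|\Psi_\tau u-u\|^2}{2\tau}+\frac1{600}\big\langle(\tau^{-1}+L)^{-1}G(u),G(u)\big\rangle\le E(u).\tag{1.2}$$
*The fixed points of $\Psi_\tau$ are exactly the discrete steady states.*

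**(d) Error.** *Suppose $f\in C^\infty[-\beta,\beta]$, and let $u_e\in C^\infty([0,T]\times\Omega)$ solve (1.1) with $|u_e|\le\beta$. Take any time grid $0=t_0<t_1<\dots\le T$ with steps $\tau_n=t_{n+1}-t_n\le\tau$. Set $u^0=I_hu_e(0)$, $u^{n+1}=\Psi_{\tau_n}u^n$ and $e^n=u^n-I_hu_e(t_n)$. Then*
$$\|e^n\|_\infty+\|\nabla_he^n\|_\infty\le C(\tau^p+h^2),$$
*with $C$ independent of $h$ and of the time grid.*

Bolley and Crouzeix [13] showed that a rational method which is unconditionally positive for *all* positive linear systems has order at most one. Theorem 1 is consistent with this because the dimension is fixed. That restriction cannot be removed.

**Theorem 2.** *No IMEX Runge–Kutta method of order at least two satisfies the MBP unconditionally in all dimensions.*

Theorem 1 is an existence result with an explicit construction. The number of stages is independent of $\tau,h,\varepsilon,\kappa$ and $f$, but the value given by our proof is very large, and we make no claim of practical efficiency. Our stabilization threshold is twice that of [1]. As in [1], the error estimate is for smooth solutions.

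The construction uses Richardson extrapolation of the first-order steps of [14, 4]. Comparing all stages with a first-order increment is an idea used in [10, 11]. The observation that a specific discrete Laplacian can behave better than general contractivity theory predicts goes back at least to Kraaijevanger [15].

## 2. The methods

Inequalities $\le$ between vectors or matrices are entrywise. The symbol $\preceq$ denotes the order of symmetric matrices.

The proofs of (a)–(c) use only that $A$ is symmetric, has nonpositive off-diagonal entries, satisfies $A1=0$, and obeys
$$0\le e^{-sA}\le(t/s)^\nu e^{-tA}\qquad(0<s\le t)\tag{H}$$
for some integer $\nu\ge1$. Section 3 shows that we may take $\nu=d$.

### The first-order step

We treat two cases together:
$$\text{Case I:}\quad\varphi(z)=\frac1{1+z},\qquad\qquad\text{Case E:}\quad\varphi(z)=\frac{1-e^{-z}}z.$$
For $a>0$ put $\Phi_a=\varphi(a\tau L)$ and $P_a=I-a\tau L\Phi_a$, and define
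$$S_av=P_av+a\tau\Phi_aN(v)=v-a\tau\Phi_aG(v).$$
This is the semi-implicit (Case I) or exponential (Case E) Euler step of length $a\tau$. With $T_s=e^{-s\tau L}\ge0$,
$$\text{I:}\quad P_a=\Phi_a=\int_0^\infty\frac{e^{-s/a}}a\,T_s\,ds;\qquad\quad\text{E:}\quad P_a=T_a,\quad\Phi_a=\frac1a\int_0^aT_s\,ds.\tag{2.1}$$

### The method of order $p$

There are two parameters, a small $\alpha\in(0,1]$ and a large integer $m$. They will be chosen in this order. Set
$$q=p+\nu,\qquad s_*=\frac1{p+1},\qquad a_i=\frac{i\alpha}{p^2}\quad(1\le i\le p).$$
Define weights $g_{in}$ by
$$\sum_{i,n=1}^pg_{in}\,a_i^{\,j}n^l=y_{jl}:=\begin{cases}-(m-1)m^{l-j}-(p+1)^{l-j},&l<j,\\0,&l\ge j,\end{cases}\qquad1\le j,l\le p.\tag{2.2}$$
This is a tensor product of two nonsingular Vandermonde systems. Since $|y_{jl}|\le2$,
$$\sum_{i,n}|g_{in}|\le C_p\alpha^{-p}\qquad\text{uniformly in }m.\tag{2.3}$$
Define the filter
$$M=\big(I-(I-\Phi_\alpha)^p\big)^q=\sum_{j=q}^{pq}\mu_j\Phi_\alpha^j,$$
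where the integers $\mu_j$ depend only on $p$ and $q$. The method is
$$\boxed{\begin{aligned}\Psi_\tau u&=\Big(1-\frac1m\Big)S_{1/m}^{\,m}u+\frac1m\,S_{s_*}^{\,p+1}u+\frac1m\,Z(u),\\ Z(u)&=M\sum_{i,n=1}^pg_{in}\big(S_{a_i}^{\,n}u-S_{na_i}u\big).\end{aligned}}\tag{2.4}$$
Here $S_a^n$ is the $n$-fold composition. We call the three terms the *fine run*, the *coarse run* and the *correction*.

The correction provides the order. The fine run provides the energy dissipation. In the comparison principle, the coarse run dominates the correction when $\kappa\tau$ is large, and the two runs together dominate it otherwise.

**Runge–Kutta form.** In Case I, the vector $Y'=S_aY$ solves $Y'=Y+a\tau(N(Y)-LY')$. The vector $Y'=u+\Phi_\alpha(Y-u)$, used to apply $M$, solves $Y'=Y+\alpha\tau(Lu-LY')$. Both are IMEX stages with constant coefficients, and all other operations are affine combinations. So (2.4) is a diagonally implicit IMEX Runge–Kutta method with at most $m+p+1+2p^2+pq$ linear solves.

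In Case E, every Euler iterate has the form
$$e^{-c\tau L}u+\tau\sum_j b_j(\tau L)N(Y_j),\qquad 0\le c\le 1,\quad \sum_jb_j(z)=c\,\varphi(cz).$$
The two terms of each difference in $Z$ have the same $c$. Hence $\Psi_\tau u$ has this form with $c=1$. It is an equilibrium-preserving exponential Runge–Kutta method in the standard sense.

## 3. A discrete Harnack inequality

The following is a lattice analogue of a consequence of the Li–Yau inequality [16].

**Lemma 3.** *The matrix $A=-\varepsilon^2\Delta_h$ satisfies (H) with $\nu=d$.*

*Proof.* Put $x=2\varepsilon^2t/h^2$. The entries of $e^{-tA}$ are periodizations of the heat kernel $\prod_{r=1}^de^{-x}I_{|n_r|}(x)$ on $\mathbb Z^d$, where $I_n$ is the modified Bessel function. It suffices to show that $xe^{-x}I_n(x)$ is nondecreasing, that is,
$$y(x):=xI_n'(x)-(x-1)I_n(x)\ge0.$$
For $x\le1$ this follows from $I_n,I_n'\ge0$. For $x\ge1$, Bessel's equation $x(xI_n')'=(x^2+n^2)I_n$ gives
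$$xy'+(x-1)y=(n^2+x-1)I_n\ge0.$$
So $x^{-1}e^xy$ is nondecreasing on $[1,\infty)$, and $y\ge0$ there too. ∎

## 4. The comparison principle

**Proposition 4.** *There are $\alpha$ and $m_1$, depending only on $p$ and $\nu$, with the following property. If $m\ge m_1$ and $f:\mathbb R\to\mathbb R$ has Lipschitz constant at most $\kappa/2$, then $\Psi_\tau$ is order preserving for every $\tau>0$.*

*Proof.* Let $w=u'-u\ge0$, and write $[H]=H(u')-H(u)$ for any map $H$. Put $k=\kappa\tau$ and $K=1+k/2$. The difference quotients of $N$ lie in $[\kappa/2,3\kappa/2]$, and $P_a,\Phi_a\ge0$. By induction on $n$,
$$0\le\big(P_a+\tfrac12ak\,\Phi_a\big)^nw\le[S_a^n]\le\big(P_a+\tfrac32ak\,\Phi_a\big)^nw.\tag{4.1}$$
We assume $\alpha\le s_*/(p(q+1))$, which implies $\alpha\le1/3$. Let $\bar s=\infty$ in Case I and $\bar s=s_*$ in Case E.

**Step 1: an upper bound for the correction.** We have
$$|[Z]|\le\sum_{j=q}^{pq}\sum_{i,n}|\mu_j|\,|g_{in}|\,\Phi_\alpha^j\big([S_{a_i}^n]+[S_{na_i}]\big).$$
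All step fractions $a$ here lie in $[\alpha/p^2,\alpha]$, so $1+\frac32ak\le K$. By (4.1), each of $[S_{a_i}^n]$ and $[S_{na_i}]$ is at most $K^p$ times a convex combination of vectors $\Pi w$. Here $\Pi$ is a product of at most $p$ factors $P_a$ or $\Phi_a$.

By (2.1), $\Phi_\alpha^j\Pi=\int_0^\infty\rho(s)T_s\,ds$ for a probability density $\rho$. We claim that $\rho$ is supported in $[0,\bar s]$ and that
$$\rho(s)\le C_{p,q}\,\alpha^{-q}s^{q-1}e^{-s/(2\alpha)}.\tag{4.2}$$

In Case I, $\rho$ is a convolution of $r$ exponential densities, where $q\le r\le p(q+1)$. Each is at most $p^2\alpha^{-1}e^{-s/\alpha}$. Hence $\rho(s)\le p^{2r}\alpha^{-r}s^{r-1}e^{-s/\alpha}$. Since $x^{r-q}e^{-x/2}$ is bounded on $[0,\infty)$, (4.2) follows.

In Case E, the density of $\Phi_\alpha^q$ is bounded by the increasing function $\alpha^{-q}s^{q-1}$. This bound survives convolution with a probability measure on $[0,\infty)$. Also, $\rho$ is supported in $[0,p(q+1)\alpha]\subset[0,s_*]$, where $e^{-s/(2\alpha)}\ge e^{-p(q+1)/2}$. This proves the claim.

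Together with (2.3), we obtain
$$|[Z]|\le K^p\int_0^{\bar s}b(s)\,T_sw\,ds,\qquad b(s)=B\alpha^{-p-q}s^{q-1}e^{-s/(2\alpha)}.\tag{4.3}$$
The constant $B$ depends only on $p$ and $\nu$. In particular, it is independent of $\alpha$ and $m$.

**Step 2: a lower bound for the coarse run.** Let $\gamma(s)=s^pe^{-(p+1)s}/p!$. Then
$$[S_{s_*}^{p+1}]\ge c_k\int_0^{\bar s}\gamma(s)\,T_sw\,ds,\qquad c_k=\begin{cases}K^{p+1}&\text{in Case I,}\\(k/2)^{p+1}&\text{in Case E.}\end{cases}\tag{4.4}$$
In Case I, the lower bound in (4.1) equals $(p+1+k/2)^{p+1}\int_0^\infty\gamma(s)T_sw\,ds$. In Case E, drop $P_a$ from that lower bound, and note that the $(p+1)$-fold convolution of the indicator of $[0,s_*]$ equals $s^p/p!$ on $[0,s_*]$.

**Step 3: the choice of $\alpha$, and large $k$.** We have
$$\frac{b(s)}{\gamma(s)}=p!\,B\alpha^{-p-q}s^{\nu-1}\exp\Big(-\Big(\frac1{2\alpha}-p-1\Big)s\Big).$$
The supremum of this ratio over $s\ge s_*$ tends to zero as $\alpha\to0$. Fix $\alpha$ so that $b\le\gamma$ on $[s_*,\infty)$.

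The part $s>s_*$ of (4.3) occurs only in Case I. It is now dominated by the same part of (4.4), for every $k$.

Since $\nu\ge1$, the number $\Gamma=\sup_{0<s\le s_*}b/\gamma$ is finite. Choose $k_0$ so that
$$\Gamma(1+k/2)^p\le(k/2)^{p+1}\qquad\text{for all }k\ge k_0.$$
For such $k$ we get $[S_{s_*}^{p+1}]+[Z]\ge0$, and hence $[\Psi_\tau]\ge0$.

**Step 4: bounded $k$.** Let $k\le k_0$. Steps 1–3 and (4.1) give
$$m[\Psi_\tau]\ge(m-1)P_{1/m}^mw-(1+k_0/2)^p\int_0^{s_*}b(s)\,T_sw\,ds.\tag{4.5}$$
By (2.1), $P_{1/m}^m$ is the expectation of $T_\xi$ for a random time $\xi$. In Case E, $\xi=1$. In Case I, $\xi$ is Gamma distributed with mean $1$ and variance $1/m$. For $m\ge8$, Chebyshev's inequality shows that $\xi\in[\frac12,\frac32]$ with probability at least $\frac12$.

For $s\le s_*$ and $t\in[\frac12,\frac32]$, (H) gives $T_s\le e^{3k_0/2}(3/(2s))^\nu T_t$. Therefore
$$T_s\le2e^{3k_0/2}\Big(\frac3{2s}\Big)^\nu P_{1/m}^m.$$
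Inserting this in (4.5) yields $m[\Psi_\tau]\ge(m-1-\Lambda)P_{1/m}^mw$, where
$$\Lambda=2e^{3k_0/2}(1+k_0/2)^p\int_0^{s_*}\Big(\frac3{2s}\Big)^\nu b(s)\,ds.$$
The integral is finite because $q-1-\nu=p-1\ge0$, and $\Lambda$ does not depend on $m$. Any $m_1\ge\max(8,\Lambda+1)$ works. ∎

## 5. The energy law

**Proposition 5.** *Fix $\alpha\in(0,1]$. There is $m_2=m_2(p,\alpha)$ such that, for $m\ge m_2$, inequality (1.2) holds for every symmetric $A\succeq0$, every $f:\mathbb R\to\mathbb R$ with Lipschitz constant at most $\kappa$, every $u$ and every $\tau>0$.*

This proposition does not use (H). It applies to any semilinear $L^2$ gradient flow of this form.

*Proof.* In both cases, for $z>0$,
$$\frac1{1+z}\le\varphi(z)\le\min\Big(1,\frac1z\Big)\le\frac2{1+z},\qquad0\le1-z\varphi(z)\le\frac1{1+z},\qquad\frac1{\varphi(z)}-\frac z2\ge1.\tag{5.1}$$
In Case E, the last inequality is $\frac z2\coth\frac z2\ge1$.

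In this section we use the dual pair of norms
$$|v|^2=\langle(\tau^{-1}+L)v,v\rangle,\qquad|r|_*^2=\langle(\tau^{-1}+L)^{-1}r,r\rangle.$$
We have $G(v')-G(v)=(L-\Theta)(v'-v)$ with $\Theta$ diagonal and $0\preceq\Theta\preceq2\kappa I$. Since $L\succeq\kappa I$, it follows that $-L\preceq L-\Theta\preceq L$. Consequently,
$$|G(v')-G(v)|_*\le|v'-v|,\qquad E(v+e)\le E(v)+\langle G(v),e\rangle+\tfrac12\langle Le,e\rangle.\tag{5.2}$$

**Step 1: dissipation along the fine run.** Put $\sigma=\tau/m$, $P=P_{1/m}$ and $W=\sigma\Phi_{1/m}=L^{-1}(I-P)$. Let
$$U_i=S_{1/m}^iu,\qquad r_i=G(U_i),\qquad\delta_i=U_{i+1}-U_i=-Wr_i,$$
and set
$$D=\sum_{i=0}^{m-1}\langle Wr_i,r_i\rangle=\sum_{i=0}^{m-1}\langle W^{-1}\delta_i,\delta_i\rangle,\qquad\mathcal E=E(u)-E(U_m).$$
By (5.2), $\mathcal E\ge\sum_i\langle(W^{-1}-L/2)\delta_i,\delta_i\rangle$. By (5.1), the matrix $W^{-1}-L/2$ dominates both $W^{-1}/2$ and $\sigma^{-1}I$, and $\tau^{-1}+L\preceq2W^{-1}$. With the Cauchy–Schwarz inequality, this gives
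$$D\le2\mathcal E,\qquad\|U_m-u\|^2\le\tau\mathcal E,\qquad|U_m-u|\le\sqrt{2mD}.\tag{5.3}$$

**Step 2: the dissipation controls the gradient at both ends.** We prove that
$$|r_0|_*\le10\sqrt D,\qquad|r_m|_*\le4\sqrt D.\tag{5.4}$$
The essential point is that these constants do not depend on $m$ or $\kappa\tau$.

Let $\omega=\min(\sigma,1/\kappa)$ and $n=\min(m,\lceil1/(\kappa\sigma)\rceil)$. Then
$$W\preceq\omega I,\qquad\kappa n\omega\le2,\qquad(n\sigma)^{-1}\le\tau^{-1}+\kappa.$$
The gradients satisfy
$$r_{i+1}=Pr_i-\eta_i,\qquad\eta_i=N(U_{i+1})-N(U_i).$$
Here $0\preceq P\preceq I$, $\|\eta_i\|\le2\kappa\|\delta_i\|$ and $\sum_i\|\delta_i\|^2\le\omega D$. Hence
$$\|r_j-P^{j-i}r_i\|\le H:=2\kappa\sqrt{n\omega D}\qquad(0\le i\le j\le m,\ \ j-i\le n).\tag{5.5}$$
Note that $n\omega H^2\le16D$ and $H^2\le8\kappa D$.

For $r_0$, the triangle inequality and (5.5) give
$$\Big(\sum_{j=0}^{n-1}\langle WP^jr_0,P^jr_0\rangle\Big)^{1/2}\le\sqrt D+\sqrt{n\omega}\,H\le5\sqrt D.$$
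By (5.1), $P^{2n}\preceq(I+n\sigma L)^{-1}$. All these matrices are functions of $L$, so
$$\sum_{j=0}^{n-1}WP^{2j}=L^{-1}(I+P)^{-1}(I-P^{2n})\succeq\tfrac12\big((n\sigma)^{-1}+L\big)^{-1}\succeq\tfrac14(\tau^{-1}+L)^{-1}.$$
This proves the first bound in (5.4).

For $r_m$, choose $i\in\{m-n,\dots,m-1\}$ with $\langle Wr_i,r_i\rangle\le D/n$. By (5.1), $P^2\preceq W/\sigma$. Thus (5.5) gives
$$\|r_m\|\le\|Pr_i\|+H\le\sqrt{D/(n\sigma)}+\sqrt{8\kappa D}\le4\sqrt{(\tau^{-1}+\kappa)D}.$$
Since $L\succeq\kappa I$, the second bound follows.

**Step 3: the other terms are small.** Let $a\le1$. By (5.1), $a\tau\Phi_a\preceq2(\tau^{-1}+L)^{-1}$, and these matrices commute. With (5.2),
$$|S_av-v|\le2|G(v)|_*\le2|r_0|_*+2|v-u|.$$
By induction, $|S_a^ju-u|\le(3^j-1)|r_0|_*$. The filter $M$ is a contraction for $|\cdot|$, since it commutes with $L$ and $0\preceq M\preceq I$.

Now write
$$e:=\Psi_\tau u-U_m=\frac1m\Big((u-U_m)+(S_{s_*}^{p+1}u-u)+Z(u)\Big).$$
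By (2.3), (5.3) and (5.4),
$$|e|\le\frac{\sqrt{2m}+10\cdot3^{p+1}(1+2C_p\alpha^{-p})}m\,\sqrt D.$$
Choose $m_2$ so that the fraction is at most $1/100$ for all $m\ge m_2$. Then (5.2)–(5.4) give
$$E(\Psi_\tau u)-E(U_m)\le|r_m|_*|e|+\tfrac12|e|^2\le0.1\,\mathcal E.$$
So $E(u)-E(\Psi_\tau u)\ge0.9\,\mathcal E$. On the other hand, using $\|e\|\le\sqrt\tau\,|e|$,
$$\frac{\|\Psi_\tau u-u\|^2}{2\tau}\le\frac12\Big(1+\frac{\sqrt2}{100}\Big)^2\mathcal E\le0.55\,\mathcal E,\qquad\frac{|r_0|_*^2}{600}\le\frac{\mathcal E}3.$$
Since $0.55+\frac13<0.9$, inequality (1.2) follows. ∎

## 6. Proof of Theorem 1(a)–(c)

Take $\nu=d$, take $\alpha$ from Proposition 4, and fix $m\ge\max(m_1,m_2)$. For the proof only, extend $f$ by
$$f(\xi)=f(\pm\beta)-\tfrac\kappa2(\xi\mp\beta)\qquad\text{for }\pm\xi>\beta.$$
The extension has Lipschitz constant at most $\kappa/2$. Its potential $F$ is strictly increasing on $[\beta,\infty)$ and strictly decreasing on $(-\infty,-\beta]$.

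Each $S_a$ is order preserving. On constants, $S_a\beta=\beta+a\tau\varphi(a\kappa\tau)f(\beta)\le\beta$, and likewise $S_a(-\beta)\ge-\beta$. So $S_a$ preserves $X_\beta$. The method evaluates $f$ only at Euler iterates of $u$. For $u\in X_\beta$ these lie in $X_\beta$, and the extension is never used.

Propositions 4 and 5 give (b) and (1.2). If $\Psi_\tau u=u$, then (1.2) forces $G(u)=0$. Conversely, if $G(u)=0$, every Euler iterate equals $u$, so $\Psi_\tau u=u$. This proves (c).

Since $A1=0$, the vector $\Psi_\tau\beta$ is a constant $c$. Proposition 5 gives $F(c)\le F(\beta)$, and hence $c\le\beta$. Similarly, $\Psi_\tau(-\beta)\ge-\beta$. For $u\in X_\beta$, comparison now gives
$$-\beta\le\Psi_\tau(-\beta)\le\Psi_\tau u\le\Psi_\tau\beta\le\beta.$$
This proves (a). ∎

**Remark.** Parts (a)–(c) also hold for the cell-centred Neumann Laplacian on a cube, which inherits (H) by even reflection. They hold for the fractional powers $A^\theta$, $0<\theta<1$, as well. Indeed, subordination gives $e^{-tA^\theta}=\int e^{-t^{1/\theta}sA}\,\pi_\theta(ds)$ for a probability measure $\pi_\theta$, so (H) holds with $\nu=\lceil d/\theta\rceil$.

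## 7. Proof of Theorem 1(d)

Fix $y=u_e(t)$ and a step $\tau\le T-t$. Constants may depend on $u_e,f,\varepsilon,\kappa,T,\Omega$ and the method, but not on $t,\tau,h$.

A hat denotes an operator of Section 2 with $A$ replaced by $-\varepsilon^2\Delta$. Formula (2.1) remains valid, so $\hat T_s,\hat P_a,\hat\Phi_a$ are positive and are contractions on every $C^r(\Omega)$. The finitely many iterates $\hat S_a^ny$ used by the method therefore take values in $[-\beta,\beta]$ and are bounded in every $C^r$.

**Step 1: consistency in time.** In this step, $O(\cdot)$ refers to every $C^r$ norm. For smooth $v$,
$$\hat T_sv=\sum_{j=0}^p\frac{(-s\tau\hat L)^jv}{j!}+O\big((s\tau)^{p+1}\big),$$
with a remainder controlled by finitely many derivatives of $v$. By (2.1), $\hat\Phi_av$ has the corresponding Taylor expansion.

Put $\sigma=a\tau$ and $\mathcal F(v)=\varepsilon^2\Delta v+f(v)$, so that $\hat S_av=v+\sigma\varphi(\sigma\hat L)\mathcal F(v)$. For each fixed $n$, Taylor's theorem gives
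$$\hat S_a^ny=y+\sum_{j=1}^p\sigma^jQ_j(n)+O(\sigma^{p+1}),\qquad Q_j(0)=0.$$
The difference $Q_j(n+1)-Q_j(n)$ is the coefficient of $\sigma^{j-1}$ in the formal expansion of
$$\varphi(\sigma\hat L)\,\mathcal F\Big(y+\sum_i\sigma^iQ_i(n)\Big).$$
This coefficient is a sum of multilinear expressions in $Q_{i_1}(n),\dots,Q_{i_r}(n)$ with $i_1+\dots+i_r\le j-1$. Equality holds exactly for the terms coming from the constant term $\varphi(0)=1$.

By induction on $j$, it follows that $Q_j(n)=\sum_{l=1}^jn^lQ_{jl}$ is a polynomial in $n$. Comparing leading coefficients shows that $jQ_{jj}$ is the coefficient of $s^{j-1}$ in $\mathcal F(y+\sum_is^iQ_{ii})$. This is the recursion for the Taylor coefficients of the exact solution. Hence $Q_{jj}=\partial_t^ju_e(t)/j!$, and
$$\hat S_a^ny=y+\sum_{1\le l\le j\le p}\tau^ja^jn^lQ_{jl}+O(\tau^{p+1}).$$

Apply this to both terms of each difference in $\hat Z$. Since $y_{jj}=0$ in (2.2), and $\hat M=I+O(\tau^p)$ on smooth functions,
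$$\hat Z(y)=\sum_{1\le l<j\le p}\tau^jy_{jl}Q_{jl}+O(\tau^{p+1}).$$
The coefficient of $\tau^jQ_{jl}$ in $\hat\Psi_\tau y$ is therefore
$$\frac1m\Big((m-1)m^{l-j}+(p+1)^{l-j}+y_{jl}\Big).$$
It equals $1$ for $l=j$ and $0$ for $l<j$. Thus
$$\hat\Psi_\tau u_e(t)=u_e(t+\tau)+O(\tau^{p+1}).\tag{7.1}$$

**Step 2: consistency in space.** Let $\|v\|_{1,\infty}=\|v\|_\infty+\|\nabla_hv\|_\infty$. Functions of $A$ commute with $\nabla_h$, so $T_s,P_a,\Phi_a$ are contractions in this norm.

For $v,z\in X_\beta$ we have
$$\|f(v)-f(z)\|_{1,\infty}\le C(1+\|z\|_{1,\infty})\,\|v-z\|_{1,\infty}.\tag{7.2}$$
To see this, write $f(v)-f(z)=(v-z)\int_0^1f'(z+\theta(v-z))\,d\theta$ and apply the discrete product rule. In the term containing both $v-z$ and $\nabla_h(v-z)$, use $\|v-z\|_\infty\le2\beta$.

Next, $\|(\Delta_hI_h-I_h\Delta)v\|_{1,\infty}\le Ch^2\|v\|_{C^5}$. Duhamel's formula gives
$$\|T_sI_hv-I_h\hat T_sv\|_{1,\infty}\le Cs\tau h^2\|v\|_{C^5}.$$
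By (2.1), the analogous differences for $P_a$ and $\Phi_a$ are at most $C\tau h^2\|v\|_{C^5}$.

Now use induction over the finitely many stages, applying (7.2) with $z$ the restriction of a continuous stage. Each discrete stage started from $I_hy$ differs from the restricted continuous stage by at most $C\tau h^2$. In particular, these discrete stages are bounded in $\|\cdot\|_{1,\infty}$, and
$$\|\Psi_\tau I_hy-I_h\hat\Psi_\tau y\|_{1,\infty}\le C\tau h^2.\tag{7.3}$$

**Step 3: stability.** Write $S_av=J_av+a\tau\Phi_af(v)$, where $J_a=P_a+a\kappa\tau\Phi_a$ is nonnegative and $J_a1=1$. Expanding (2.4) gives
$$\Psi_\tau v=\Psi_\tau^0v+\tau\sum_jB_jf(Y_j(v)).$$
Here $\Psi_\tau^0$ is the linear map obtained for $f\equiv0$ with the same $\kappa$, and the $Y_j(v)$ are Euler iterates of $v$. The $B_j$ are functions of $A$ whose operator norms for $\|\cdot\|_{1,\infty}$ are bounded in terms of the method alone.

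By Proposition 4, $\Psi_\tau^0$ is a nonnegative matrix. It fixes constants and commutes with $\nabla_h$, so it is a contraction for $\|\cdot\|_{1,\infty}$.

Let $v\in X_\beta$. By (7.2) with $z=Y_j(I_hy)$ and induction over the stages,
$$\|f(Y_j(v))-f(Y_j(I_hy))\|_{1,\infty}\le C\|v-I_hy\|_{1,\infty}.$$
Hence
$$\|\Psi_\tau v-\Psi_\tau I_hy\|_{1,\infty}\le(1+C\tau)\|v-I_hy\|_{1,\infty}.\tag{7.4}$$

By (a), $u^n\in X_\beta$ for all $n$. Combining (7.1), (7.3) and (7.4),
$$\|e^{n+1}\|_{1,\infty}\le(1+C\tau_n)\|e^n\|_{1,\infty}+C\tau_n(\tau_n^p+h^2).$$
Since $e^0=0$, we conclude that $\|e^n\|_{1,\infty}\le CTe^{CT}(\tau^p+h^2)$. ∎

## 8. Proof of Theorem 2

Suppose such a method exists. Take $f=0$ and let $\kappa\to0$. The one-step map becomes $R(\tau A)$, where $R$ is rational and $R(z)=1-z+z^2/2+O(z^3)$.

The MBP gives $\|R(\tau A)\|_\infty\le1$. In particular, $R$ has no pole on $[0,\infty)$. Since $R(\tau A)1=1$, the matrix $R(\tau A)$ is nonnegative. It is a convolution operator, so its Fourier symbol is a positive definite function.

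Letting $h\to0$ shows that $\xi\mapsto R(|\xi|^2)$ is positive definite on a lattice $\lambda\mathbb Z^d$. Varying $\tau$ gives every $\lambda>0$. By continuity, the function is positive definite on $\mathbb R^d$, for every $d$.

Schoenberg's theorem [17] states that a continuous $R$ with this property and with $R(0)=1$ has the form $R(z)=\int_{[0,\infty)}e^{-sz}\,\pi(ds)$ for a probability measure $\pi$. The expansion at $0$ shows that $\pi$ has first and second moments equal to $1$. So $\pi$ is the point mass at $1$, and $R(z)=e^{-z}$. This function is not rational, a contradiction. ∎
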